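\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\De}{\Delta_{\mathbb{B}^N}}
\newcommand{\la}{\lambda}
\newcommand{\bn}{\mathbb{B}^{N}}
\newcommand{\rn}{\mathbb{R}^{N}}
\newcommand{\G}{\mathcal{G}}
\numberwithin{equation}{section}

\title[A Lane--Emden system in the hyperbolic space]{Uniqueness and nondegeneracy of positive solutions of a Lane--Emden system in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the positive finite energy solutions of the system $-\De u-\la u=v^p$, $-\De v-\la v=u^q$, $pq>1$, in the hyperbolic space. For $\la=0$ a solution exists exactly when $(p,q)$ lies below the critical hyperbola. It is unique up to isometries, and the isometries generate the whole kernel of the linearized system. The same holds for $p,q\ge1$, $N\ge3$ and $\la<\frac{N(N-1)}6$. In geodesic balls we obtain uniqueness and a trivial kernel.
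\end{abstract}

\maketitle

\section{Introduction}

This article is about the positive solutions of the Hamiltonian system
\begin{equation}\label{sys}
-\De u-\la u=v^p,\qquad -\De v-\la v=u^q\qquad\text{in }\bn,
\end{equation}
where $\bn$ is the disc model of the hyperbolic space, $\De$ is its Laplace--Beltrami operator, $\la<(\frac{N-1}2)^2$, $p,q>0$ and $pq>1$. It is the Euler--Lagrange system of the second order Poincar\'e--Sobolev inequality $\|v\|_{p+1}\le C\|(\De+\la)v\|_{(q+1)/q}$. For $\la=0$ it is the Lane--Emden system, and for $q=1$ it is the fourth order equation $(\De+\la)^2v=v^p$.

The scalar case $p=q$, $u=v$ is well understood. Mancini and Sandeep \cite{MS} settled existence and, apart from a range of $\la$ when $N=2$, uniqueness up to isometries. Ganguly and Sandeep \cite{GS} showed that the kernel of the linearized operator has dimension $N$. These results have been used to study the nonlinear Schr\"odinger equation (\cite{BD}, \cite{GG}) and the stability of the Poincar\'e--Sobolev inequality (\cite{BGKM}).

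For systems the role of the Sobolev exponent is played by the critical hyperbola. We say that $(p,q)$ lies below it if
\begin{equation}\label{sub}
\frac1{p+1}+\frac1{q+1}>\frac{N-2}N .
\end{equation}
In $\rn$ the Lane--Emden system has no positive radial solution in this range (\cite{Mi}; see \cite{OA} for the nonradial case). On the hyperbola its ground state is unique and nondegenerate up to symmetries (\cite{HV}, \cite{FKP}), and uniqueness in Euclidean balls is proved in \cite{Da}. We refer to \cite{BST} for a survey. In $\bn$, with $\la=0$, He \cite{He} obtained existence, decay and symmetry results below the hyperbola, and Muratori and Soave \cite{MSo} showed that on or above it no positive radial solution has finite energy.

Our purpose is to prove uniqueness and nondegeneracy for \eqref{sys}. To our knowledge neither was known for any $p\ne q$. The Euclidean uniqueness proofs use the invariance under dilations, which is absent in $\bn$. The scalar proofs in $\bn$ use an auxiliary energy of Kwong--Li type \cite{KL}, whose weight is determined by the exponent, and one weight cannot serve two different exponents. We use instead the total positivity of the radial Green function. In a suitable variable, it makes the linearized system a strict contraction for a weighted total variation.

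Throughout we assume that $pq>1$ and that one of the following holds:
\begin{equation}\label{cond}
\left.
\begin{array}{llll}
{\rm(I)}&N\ge2,&p,q>0,&\la=0\\[2pt]
{\rm(II)}&N\ge3,&p,q\ge1,&\la<\frac{N(N-1)}6,\ \la\neq0
\end{array}\right\}
\end{equation}
A \emph{finite energy solution} of \eqref{sys} is a pair of bounded positive $C^2$ functions solving \eqref{sys}, with $u\in L^{q+1}(\bn)$, $v\in L^{p+1}(\bn)$ in case (I), and $u,v\in H^1(\bn)$ in case (II). The linearized system is
\begin{equation}\label{lin}
-\De w-\la w=pv^{p-1}z,\qquad -\De z-\la z=qu^{q-1}w .
\end{equation}
Its coefficients may be unbounded, so we define its kernel through the Green operator $G=(-\De-\la)^{-1}$:
\begin{equation}\label{ker}
\mathcal K=\Big\{(w,z):\int (u^{q-1}w^2+v^{p-1}z^2)<\infty,\ w=G(pv^{p-1}z),\ z=G(qu^{q-1}w)\Big\}.
\end{equation}
When $p,q\ge1$ this is the space of $H^1$ solutions of \eqref{lin}.

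\begin{thm}\label{main}
Assume \eqref{cond}. Then \eqref{sys} has a finite energy solution if and only if \eqref{sub} holds, and the solution is unique up to isometries of $\bn$. After an isometry it is radial, and the pairs $(Z_iu,Z_iv)$, where
\[
Z_i=(1+|x|^2)\partial_{x_i}-2x_i\,x\cdot\nabla,\qquad i=1,\dots,N,
\]
form a basis of $\mathcal K$.
\end{thm}

Next let $B_R$ be a geodesic ball of radius $R$, and consider solutions in $C^2(B_R)\cap C(\overline{B_R})$ of
\begin{equation}\label{ball}
\left.
\begin{array}{ll}
-\De u-\la u=v^p,\quad -\De v-\la v=u^q&\text{in }B_R\\
u,v>0&\text{in }B_R\\
u=v=0&\text{on }\partial B_R
\end{array}\right\}
\end{equation}
Define $\mathcal K$ by \eqref{ker}, with the Dirichlet Green operator of $B_R$.

\begin{thm}\label{mainball}
Assume \eqref{cond}. Then \eqref{ball} has a solution if and only if \eqref{sub} holds. The solution is unique, and $\mathcal K=\{0\}$.
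\end{thm}

\begin{rem}
For $\la=0$ the theorems cover every dimension and every superlinear pair of exponents. For $N=3$ and $p,q\ge1$ they cover every $\la$ below the spectrum of $-\De$. We do not treat $\la\ne0$ when $N=2$ or $\min(p,q)<1$, nor $\la\ge\frac{N(N-1)}6$ when $N\ge4$. In the last range the statement itself has to change: for $N=4$ and $p=q=3$, which is on the hyperbola, there are solutions whenever $2=\frac{N(N-1)}6<\la<\frac94$ (see \cite{MS}).
\end{rem}

\section{Notations and Preliminaries}

We treat both problems together. Thus $\Omega$ is the geodesic ball of radius $R\in(0,\infty]$ centred at $0$, and ``solution'' means a solution of \eqref{ball} if $R<\infty$ and a finite energy solution of \eqref{sys} if $R=\infty$. We write $r=d(0,x)$ for the hyperbolic distance, and integrals over subsets of $\bn$ are taken with the hyperbolic volume. Put
\[
\rho=\tfrac{N-1}2,\qquad\mu=\sqrt{\rho^2-\la}>0,\qquad\alpha=\rho+\mu,\qquad\beta=\rho-\mu .
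\]
Exchanging $u$ and $v$ if necessary, \emph{we assume $p\ge q$}. In particular $p>1$.

\medskip\noindent
{\bf The Green operator.} The Green function of $-\De-\la$ in $\bn$ is a positive, strictly decreasing function of $d=d(x,y)$. It has the Euclidean singularity at $d=0$, it is $O(e^{-\alpha d})$ at infinity, and it dominates the Green function of any subdomain. We will often use \emph{minimality}: if $w\ge0$ and $-\De w-\la w=h\ge0$ in a domain, then $w$ is at least the Green potential of $h$ in that domain.

\begin{lem}\label{young}
Let $1<s<k<\infty$ and $\frac1s-\frac1k<\frac2N$. In case {\rm(II)} assume also $s\le2\le k$. Then $G:L^s(\Omega)\to L^k(\Omega)$ is bounded.
\end{lem}

\begin{proof}
It suffices to take $\Omega=\bn$. Split the kernel as $G_0+G_\infty$ according to $d\le1$ or $d>1$. Since $G_0(x,\cdot)\in L^m$ for $1\le m<\frac N{N-2}$, Young's inequality applies to $G_0$. In case (I) it also applies to $G_\infty$, because $G_\infty(x,\cdot)\in L^m$ for all $m>1$. In case (II), $G_\infty(x,\cdot)\in L^2\cap L^\infty$, and $G_\infty\le G$ is bounded on $L^2$. So $G_\infty:L^s\to L^k$ is bounded for $s\in\{1,2\}$, $k\in\{2,\infty\}$, and we interpolate.
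\end{proof}

Every solution satisfies
\begin{equation}\label{int}
u=G(v^p),\qquad v=G(u^q),\qquad u\in L^{q+1},\quad v\in L^{p+1}.
\end{equation}
This is clear if $R<\infty$ and in case (II). If $R=\infty$, then $u$ and $v$ are uniformly continuous by elliptic estimates, so they tend to $0$ at infinity. In case (I) minimality shows that $u-G(v^p)$ is a harmonic function between $0$ and $u$, so it vanishes. The same applies to $v$.

Given a solution, define
\[
M_1g=\frac{G(v^pg)}u,\qquad M_2f=\frac{G(u^qf)}v .
\]
These operators have positive kernels and $M_i1=1$. The symmetry of $G$ and Jensen's inequality give, for $k\ge1$,
\begin{equation}\label{markov}
\int u^{q+1}f\,M_1g=\int v^{p+1}g\,M_2f,\qquad \int v^{p+1}|M_2f|^k\le\int u^{q+1}|f|^k,
\end{equation}
and the corresponding inequality for $M_1$.

\medskip\noindent
{\bf Existence and symmetry.} The next two propositions use standard methods (compare \cite{He}). We give proofs because we need them in the whole range \eqref{cond}.

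\begin{prop}\label{exist}
If \eqref{sub} holds, there is a solution.
\end{prop}

\begin{proof}
Let $s=\frac{q+1}q$ and $k=p+1>2$. Lemma \ref{young} applies to $(s,k)$ and to $(s,k_0)$ for some $k_0<k$. If $F$ is radial, $\|F\|_s\le1$ and $w=GF$, then for $R=\infty$ and $r\ge1$ the ordinary differential equation for $w$ and H\"older's inequality give
\[
|w(r)|\le C\int_r^{r+1}(|w|+|F|)\,dr\le Ce^{-cr}.
\]
Together with the bound in $L^{k_0}$, this makes the tails of $\int|w|^k$ uniformly small. By $W^{2,s}$ estimates and Rellich's theorem, $G:L^s_{\rm rad}\to L^k$ is therefore compact. So $\|GF\|_k$ attains its maximum on the unit sphere of $L^s_{\rm rad}$ at some $F\ge0$, and $G((GF)^p)=cF^{1/q}$ with $c>0$. As $pq\neq1$, suitable multiples $u,v$ of $F^{1/q}$ and $GF$ satisfy \eqref{int}.

By H\"older's inequality $G_\infty(u^q)$ and $G_\infty(v^p)$ are bounded, so $v\le C+G_0(u^q)$ and $u\le C+G_0(v^p)$. By \eqref{sub} there is $\delta\in(0,1)$ with
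\[
\frac q{q+1}-\frac{1-\delta}{p+1}<\frac2N,\qquad \frac p{p+1}-\frac{1-\delta}{q+1}<\frac2N .
\]
Hence, for $\theta\ge1$, $u\in L^{\theta(q+1)}$ implies $v\in L^{\theta(p+1)/(1-\delta)}$, and likewise with the roles exchanged. After finitely many steps $u$ and $v$ are bounded, and then they are classical solutions. In case (II) we get $u^q,v^p\in L^2$, so $u,v\in H^1$.
\end{proof}

\begin{prop}\label{symm}
Every solution is radial and nonincreasing in $r$, after an isometry if $R=\infty$.
\end{prop}

\begin{proof}
We use moving planes in integral form, as in \cite{CLO} and \cite{Ha}. Fix a unit speed geodesic $\gamma$, with $\gamma(0)=0$ if $R<\infty$. The hyperplane orthogonal to $\gamma$ at $\gamma(\tau)$ bounds a half space containing $\gamma((\tau,\infty))$; let $\Sigma_\tau$ be its intersection with $\Omega$. If $R<\infty$ we take $0<\tau<R$. Let $u_\tau,v_\tau$ be the reflections of $u,v$ in the hyperplane, and put
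\[
f=(1-u_\tau/u)_+\mathbf 1_{\Sigma_\tau},\qquad g=(1-v_\tau/v)_+\mathbf 1_{\Sigma_\tau}.
\]
In $\Sigma_\tau$, the function $u-u_\tau$ is at most the Green potential in $\Sigma_\tau$ of $v^p-v_\tau^p\le Cv^pg$. This follows from \eqref{int} if $R=\infty$ and from the maximum principle otherwise. Thus $f\le CM_1g$, and similarly $g\le CM_2f$. Choose $s<k$ in $[\frac{p+1}p,q+1]$ as in Lemma \ref{young}. Since $u$ and $v$ are bounded, \eqref{markov} and H\"older's inequality give
\begin{align*}
\int v^{p+1}g^k&\le C\int u^{q+1}f^k\le C\|uf\|_k^k\le C\|v^pg\|_s^k\\
&\le C\Big(\int v^{p+1}g^s\Big)^{k/s}\le C\Big(\int_{\{g>0\}}v^{p+1}\Big)^{\frac ks-1}\int v^{p+1}g^k .
\end{align*}
So $f=g=0$ whenever $\int_{\{g>0\}}v^{p+1}$ is below a fixed positive number. This is the case for $\tau$ near $R$.

If $f=g=0$ for some $\tau$, the strong maximum principle shows that either $(u,v)=(u_\tau,v_\tau)$, or $v<v_\tau$ in $\Sigma_\tau$. In the second case dominated convergence and the smallness criterion give $f=g=0$ for all nearby $\tau$. If $R<\infty$ the first case is impossible, so the hyperplane moves to $\tau=0$. If $R=\infty$, then $g=0$ implies $2\int_{\Sigma_\tau}v^{p+1}\le\int v^{p+1}$. So the hyperplane stops at a finite $\tau_0$, where it is a hyperplane of symmetry, and $v\circ\gamma$ is largest only at $\tau_0$. Letting $\gamma$ run over the geodesics through a maximum point of $v$ completes the proof.
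\end{proof}

From now on all solutions are radial.

\medskip\noindent
{\bf Radial potentials.} Let $\Phi,\Psi$ be the positive radial solutions of $\De w+\la w=0$ for $0<r<R$ such that $\Phi(0)=1$, $\Psi/\Phi\to0$ as $r\to R$, and $(\Phi_r\Psi-\Phi\Psi_r)\sinh^{N-1}r=1$. For radial $h$,
\begin{equation}\label{radG}
Gh(r)=\Psi(r)\int_0^r\Phi h\sinh^{N-1}+\ \Phi(r)\int_r^R\Psi h\sinh^{N-1}.
\end{equation}
If $R<\infty$, it follows that $u,v\in C^1[0,R]$ and $u_r(R),v_r(R)<0$. If $R=\infty$, then $\Phi\sim e^{-\beta r}$, $\Psi\sim e^{-\alpha r}$, $\Phi_r/\Phi\to-\beta$ and $\Psi_r/\Psi\to-\alpha$. Here $\sim$ means that the quotient has a finite positive limit.

\begin{lem}\label{decay}
Let $R=\infty$. Then $u\sim e^{-\alpha r}$, $u_r/u\to-\alpha$, and $v_r/v$ is bounded. Moreover $v\sim e^{-\alpha r}$, $re^{-\alpha r}$ or $e^{-q\alpha r}$ according as $q>1$, $q=1$ or $q<1$.
\end{lem}

\begin{proof}
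By \eqref{radG}, if $0<h\sim e^{-\nu r}$ with $\nu>\beta$, then $Gh\sim e^{-\nu r}$, $re^{-\alpha r}$ or $e^{-\alpha r}$ according as $\nu<\alpha$, $\nu=\alpha$ or $\nu>\alpha$. In the last case $h=O(e^{-\nu r})$ is enough, and also $(Gh)_r/Gh\to-\alpha$.

Since $u$ is nonincreasing, $u=O(e^{-\nu r})$ with $\nu=\frac{2\rho}{q+1}$ in case (I) and $\nu=\rho$ in case (II). In both cases $\nu>0$ and $\nu,q\nu>\beta$. Hence $v^p=O(e^{-\nu'r})$ for all $\nu'<p\min(q\nu,\alpha)$. As $pq>1$ and $p>1$, finitely many repetitions give this with some $\nu'>\alpha$. The asymptotics of $u$, and then those of $v$, follow. Finally $v_r/v$ is a convex combination of $\Phi_r/\Phi$ and $\Psi_r/\Psi$.
\end{proof}

\section{Radial Nondegeneracy}

The following two results on radial functions are the core of the paper.

\begin{thm}\label{radnd}
If $(w,z)\in\mathcal K$ is radial, then $w=z=0$.
\end{thm}

\begin{thm}\label{radun}
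There is at most one radial solution.
\end{thm}

We prove the first one here and the second in Section 5.

\medskip\noindent
{\bf A change of variables.} Put
\[
\begin{array}{lll}
t=-\log\Psi(r),&\omega=\Psi^{-1/2}&\text{in case (I)},\\[2pt]
t=\log r,&\omega=r^{-1/2}\sinh^\rho r&\text{in case (II)}.
\end{array}
\]
In case (I), $\Phi=1$ and $\Psi=\int_r^R\sinh^{1-N}$. In case (II) this is the usual passage from $\bn$ to $\rn$ (see \cite{CM}) followed by the Emden--Fowler substitution. The variable $t$ ranges over $J=(-\infty,b)$, where $b=\infty$ in case (I) and $b=\log R$ in case (II). A prime denotes $d/dt$. With $a=dr/dt=\omega^{-2}\sinh^{N-1}r$, radial functions satisfy
\[
\mathcal L(\omega w)=a^2\omega(-\De w-\la w),\qquad \mathcal L=-\frac{d^2}{dt^2}+Q,
\]
where $Q=\frac14$ in case (I) and $Q=\frac14+\mu^2r^2+\rho(\rho-1)r^2/\sinh^2r$ in case (II). So $U=\omega u$ and $V=\omega v$ solve
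\begin{equation}\label{ode}
\mathcal LU=h_1:=k_pV^p,\qquad \mathcal LV=h_2:=k_qU^q,\qquad k_j=a^2\omega^{1-j}.
\end{equation}

\begin{lem}\label{coef}
Let $\kappa_j=k_j'/k_j$. Then $\kappa_p$ is strictly decreasing and $\kappa_q$ is nonincreasing. In case {\rm(II)}, $Q'=r^2\eta(r)$ with $\eta$ positive, bounded and nondecreasing.
\end{lem}

\begin{proof}
In case (I), $\kappa_j=-\frac{j+3}2+2(N-1)\Psi\cosh r\sinh^{N-2}r$. If $R=\infty$, both $\Psi$ and $(\cosh r\sinh^{N-2}r)^{-1}$ vanish at infinity, and the quotient of their derivatives is $(N-2+\tanh^2r)^{-1}$. This is strictly decreasing, hence so is $\Psi\cosh r\sinh^{N-2}r$, by the monotone form of l'H\^opital's rule. Passing to finite $R$ subtracts a positive constant from $\Psi$, which preserves the conclusion.

In case (II), $\kappa_j=\frac{j+3}2-\rho(j-1)r\coth r$ and
\[
\eta=2\mu^2-2\rho(\rho-1)\frac{r\cosh r-\sinh r}{\sinh^3r}.
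\]
The last fraction decreases from $\frac13$ to $0$, since the quotient of derivatives is $r/(3\sinh r\cosh r)$. Finally $\rho\ge1$ and $\eta(0)=2(\frac{N(N-1)}6-\la)>0$.
\end{proof}

Let $\varphi=\omega\Phi$ and $\psi=\omega\Psi$. Then $\varphi'\psi-\varphi\psi'=1$, and $\psi/\varphi$ decreases from $\infty$ to $0$. Formula \eqref{radG} becomes $U=\G h_1$, $V=\G h_2$, where
\[
\G h(t)=\psi(t)\int_{-\infty}^t\varphi h+\varphi(t)\int_t^b\psi h .
\]
On radial functions $M_1g=\G(h_1g)/U$ and $M_2f=\G(h_2f)/V$. If $\int_J\psi|h|<\infty$, then $\G h/\varphi$ is bounded and tends to $0$ at $b$, by dominated convergence. For such $h$ we therefore have
\begin{equation}\label{rep}
\mathcal LW=h,\quad W=O(\varphi)\text{ at }-\infty\quad\Longrightarrow\quad W=\G h+c\varphi,\quad c=\lim_{t\to b}W/\varphi .
\end{equation}

The next lemma expresses the classical total positivity of Sturm--Liouville Green functions (see \cite{Ka}). Put $m=|\varphi'|/\varphi+|\psi'|/\psi$.

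\begin{lem}\label{tp}
Let $h\ge0$, $h\not\equiv0$, and suppose that $W=\G h$ and $\G(h|F|)$ are finite. Then $|\G(hF)'|\le m\,\G(h|F|)$, the function $\varphi/W$ is nondecreasing, and
\begin{equation}\label{der}
\Big(\frac{\G(hF)}W\Big)'(t)=\frac1{W(t)^2}\int_{-\infty}^t\!\int_t^b(\varphi h)(y_1)\,(\psi h)(y_2)\,\big(F(y_2)-F(y_1)\big)\,dy_2\,dy_1 .
\end{equation}
In particular $\G(hF)/W$ is nondecreasing if $F$ is nondecreasing on $\{h>0\}$.
\end{lem}

\begin{proof}
Let $A_F=\int_{-\infty}^t\varphi hF$ and $B_F=\int_t^b\psi hF$. Then $\G(hF)=\psi A_F+\varphi B_F$ and $\G(hF)'=\psi'A_F+\varphi'B_F$. Hence $(W/\varphi)'=-A_1/\varphi^2$ and $\G(hF)'W-\G(hF)W'=A_1B_F-A_FB_1$.
\end{proof}

\begin{lem}\label{ratio}
In case {\rm(II)} the functions $v/u$, $u/u^q$ and $v/u^q$ are nondecreasing.
\end{lem}

\begin{proof}
As $q\ge1$, it suffices to consider $v/u$. Let $c>0$ and $w=u-cv$. If $E$ is a component of $\{w\ne0\}$, testing with $w\mathbf 1_E$ gives
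\[
0<\int_E(|\nabla_{\bn}w|^2-\la w^2)=\int_E(v^p-cu^q)w .
\]
So if $w>0$ in $E$, then $v^{p-q}>c^{q+1}$ somewhere in $E$, and if $w<0$ in $E$, then $v^{p-q}<c^{q+1}$ somewhere in $E$. Since $v^{p-q}$ is nonincreasing, $w$ cannot pass from negative to positive values as $r$ increases. This holds for every $c$, which proves the lemma.
\end{proof}

\noindent
{\bf The differentiated system.} Define
\[
X=-\frac{U'}U,\qquad Y=-\frac{V'}V,\qquad \pi_1=k_qU^{q+1},\qquad\pi_2=k_pV^{p+1},
\]
\[
\xi_1=-\frac{\pi_1'}{(q+1)\pi_1}=X-\frac{\kappa_q}{q+1},\qquad \xi_2=-\frac{\pi_2'}{(p+1)\pi_2}=Y-\frac{\kappa_p}{p+1}.
\]
Note that $\pi_1dt=u^{q+1}\sinh^{N-1}r\,dr$ and $\psi h_1dt=\Psi v^p\sinh^{N-1}r\,dr$, and similarly for $\pi_2$ and $h_2$.

By Lemma \ref{tp}, $|X|,|Y|\le m$. In case (I), $m=1$ and $\kappa_j$ is bounded, except that $\kappa_j=O(|\log r|)$ at $r=0$ when $N=2$. In case (II), $m$ and $\kappa_j$ are $O(1+r)$ if $R=\infty$ and $O((R-r)^{-1})$ otherwise. With Lemma \ref{decay}, and the linear vanishing of $u,v,\Psi$ at a finite $R$, we obtain:
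\begin{itemize}
\item $\pi_i$ tends to $0$ at both ends of $J$, $m\in L^2(\pi_idt)$ and $\xi_i\in L^1(\pi_idt)$;
\item $\psi h_i(m+|\kappa_p|+|\kappa_q|)$ and $\psi Q'(U+V)$ are integrable on $J$.
\end{itemize}

\begin{lem}\label{ident}
There are nonnegative nondecreasing functions $R_1,R_2$ such that
\begin{equation}\label{XY}
X=pM_1Y-M_1\kappa_p+R_1,\qquad Y=qM_2X-M_2\kappa_q+R_2 .
\end{equation}
The functions $S_1=\xi_1-pM_1\xi_2$ and $S_2=\xi_2-qM_2\xi_1$ are strictly increasing, and $\int_J\pi_iS_i=0$.
\end{lem}

\begin{proof}
Differentiating \eqref{ode} gives $\mathcal L(-U')=h_1(pY-\kappa_p)+Q'U$, and a similar equation for $V'$. By \eqref{rep} we get \eqref{XY} with
\[
R_1=\frac VU\cdot\frac{\G(Q'U)+c_1\varphi}V,\qquad R_2=\frac{\G(Q'V)+c_2\varphi}V .
\]
Here $c_1=\lim_{t\to b}Xu/\Phi$ and $c_2=\lim_{t\to b}Yv/\Phi$ vanish if $b=\infty$ and are positive if $b<\infty$. So $R_1=R_2=0$ in case (I). In case (II), the functions $Q'U/h_2=\eta u/u^q$, $Q'V/h_2=\eta v/u^q$ and $V/U$ are positive and nondecreasing, by Lemmas \ref{coef} and \ref{ratio}. Lemma \ref{tp} with $h=h_2$ then shows that $R_1$ and $R_2$ are nondecreasing. Next, \eqref{XY} gives
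\begin{equation}\label{S}
S_1=R_1-\frac{\kappa_q}{q+1}-\frac{M_1\kappa_p}{p+1},\qquad S_2=R_2-\frac{\kappa_p}{p+1}-\frac{M_2\kappa_q}{q+1}.
\end{equation}
These are strictly increasing by Lemma \ref{coef} and \eqref{der}. Their means vanish by \eqref{markov}, since $\int_J\pi_i\xi_i=0$.
\end{proof}

We can now prove a maximum principle for derivatives. We write $f'_-=\max(-f',0)$.

\begin{prop}\label{mp}
Let $f,g\in C^1(J)$, with $M_2|f|$ and $M_1|g|$ finite and $\int_J\pi_1f'_-<\infty$. If $f-pM_1g$ and $g-qM_2f$ are nondecreasing, then $f$ and $g$ are nondecreasing.
\end{prop}

\begin{proof}
Let $\chi_y=\mathbf 1_{(y,b)}$ and $\Gamma_i(t,y)=(M_i\chi_y)'(t)\ge0$. Multiply $\xi_1=pM_1\xi_2+S_1$ by $\pi_1\chi_y$, integrate, and use \eqref{markov}. Since $0\le M_2\chi_y\le1$, we may integrate by parts, and we find
\[
\frac{\pi_1(y)}{q+1}=\frac p{p+1}\int_J\pi_2(t)\Gamma_2(t,y)\,dt+\int_y^b\pi_1S_1 .
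\]
The last integral is positive, because $S_1$ is strictly increasing with mean zero. The same argument applies to $S_2$. Hence, for all $y\in J$,
\begin{equation}\label{contr}
\int_J\pi_2\Gamma_2(\cdot,y)<\frac{p+1}{p(q+1)}\pi_1(y),\qquad \int_J\pi_1\Gamma_1(\cdot,y)<\frac{q+1}{q(p+1)}\pi_2(y).
\end{equation}
Inserting $f(y_2)-f(y_1)\ge-\int_{y_1}^{y_2}f'_-$ in \eqref{der}, and doing the same for $g$, we get
\[
g'_-(t)\le q\int_J\Gamma_2(t,y)f'_-(y)\,dy,\qquad f'_-(t)\le p\int_J\Gamma_1(t,y)g'_-(y)\,dy .
\]
If $f'_-\not\equiv0$, then \eqref{contr} yields the contradiction
\[
\int_J\pi_1f'_-\le\frac{p(q+1)}{q(p+1)}\int_J\pi_2g'_-<\int_J\pi_1f'_- .
\]
So $f'_-=0$, and then $g'_-=0$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{radnd}.} Let $f=w/u\in L^2(\pi_1dt)$ and $g=z/v\in L^2(\pi_2dt)$, so that $f=pM_1g$ and $g=qM_2f$. By \eqref{markov}, $M_1|g|\in L^2(\pi_1dt)$ and $M_2|f|\in L^2(\pi_2dt)$. In particular these functions are finite at some point, hence everywhere by the form of $\G$, and $f,g\in C^1(J)$. Lemma \ref{tp} gives $|f'|\le2pm\,M_1|g|$, so $\int_J\pi_1|f'|<\infty$. Proposition \ref{mp}, applied to $\pm(f,g)$, shows that $f$ and $g$ are constant. Then $f=pg=pqf$, and so $f=g=0$.\qed

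\section{Proof of Theorems}

\noindent
{\bf Proof of Theorem \ref{main}.} Propositions \ref{exist} and \ref{symm} and Theorem \ref{radun} give existence under \eqref{sub}, symmetry and uniqueness. We prove the rest in four steps. Steps 2 and 3 adapt to systems the argument of \cite{GS}, in which a Killing field provides a solution of one sign of the linearized equation in a half space.

\medskip\noindent
{\bf Step 1.} If a solution exists, then \eqref{sub} holds.

\noindent
{\it Proof of Step 1.} We may assume $N\ge3$. By the formulas in the proof of Lemma \ref{coef},
\[
\frac{\kappa_p(-\infty)}{p+1}+\frac{\kappa_q(-\infty)}{q+1}=c\Big(\frac1{p+1}+\frac1{q+1}-\frac{N-2}N\Big),
\]
with $c=\frac N{N-2}$ in case (I) and $c=N$ in case (II). If \eqref{sub} fails, then \eqref{S} and Lemma \ref{coef} give $S_1>0$. This contradicts $\int_J\pi_1S_1=0$.

\medskip\noindent
{\bf Step 2.} The pairs $(Z_iu,Z_iv)$ are linearly independent elements of $\mathcal K$.

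\noindent
{\it Proof of Step 2.} The field $Z_i$ generates the hyperbolic translations along the $x_i$ axis, so these pairs solve \eqref{lin}. We have $Z_iu=2u_r\,x_i/|x|$, and similarly for $v$. This gives linear independence and, by Lemma \ref{decay}, $|Z_iu|\le Cu$ and $|Z_iv|\le Cv$. Thus $\zeta=Z_iu-G(pv^{p-1}Z_iv)$ satisfies $\De\zeta+\la\zeta=0$ and $|\zeta|\le C'u$. By minimality $C'u\pm\zeta\ge C'G(v^p)=C'u$, so $\zeta=0$. The second integral equation is obtained in the same way.

\medskip
For a unit vector $e$ let $\Omega_e=\{x\in\Omega:x\cdot e>0\}$, let $x^*$ be the reflection of $x$ in $\{x\cdot e=0\}$, and put $(w_e,z_e)=-\sum_ie_i(Z_iu,Z_iv)$.

\medskip\noindent
{\bf Step 3.} Let $(w,z)\in\mathcal K$, $w^o(x)=w(x)-w(x^*)$ and $z^o(x)=z(x)-z(x^*)$. Then $z^o$ does not change sign in $\Omega_e$.

\noindent
{\it Proof of Step 3.} The Green function of $\Omega_e$ is $G_e(x,y)=G(x,y)-G(x,y^*)>0$, so $w^o=G_e(pv^{p-1}z^o)$ and $z^o=G_e(qu^{q-1}w^o)$. The functions $w_e,z_e$ are nonnegative in $\Omega_e$, hence positive by the strong maximum principle. By minimality,
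\begin{equation}\label{super}
w_e\ge G_e(pv^{p-1}z_e),\qquad z_e\ge G_e(qu^{q-1}w_e).
\end{equation}
Integrating over $\Omega_e$ and using the symmetry of $G_e$, we obtain
\begin{equation}\label{chain}
\begin{aligned}
\int qu^{q-1}w_e|w^o|&\le\int qu^{q-1}w_e\,G_e(pv^{p-1}|z^o|)\le\int pv^{p-1}z_e|z^o|\\
&\le\int pv^{p-1}z_e\,G_e(qu^{q-1}|w^o|)\le\int qu^{q-1}w_e|w^o| .
\end{aligned}
\end{equation}
The last integral is finite by the Cauchy--Schwarz inequality, so equality holds throughout. As $G_e>0$, equality in the first place forces $z^o$ to have one sign.

\medskip\noindent
{\bf Step 4.} The pairs $(Z_iu,Z_iv)$ span $\mathcal K$.

\noindent
{\it Proof of Step 4.} Let $(w,z)\in\mathcal K$. After subtracting a combination of these pairs, we may assume that $\int v^{p-1}z\,Z_iv=0$ for all $i$. Then $\int_{\Omega_e}v^{p-1}z^oz_e=0$ for every $e$, and Step 3 gives $z^o=0$. So $z$ is radial, and so is $w=G(pv^{p-1}z)$. By Theorem \ref{radnd}, $w=z=0$.\qed

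\medskip\noindent
{\bf Proof of Theorem \ref{mainball}.} Existence, uniqueness and the necessity of \eqref{sub} follow as above. Let $(w,z)\in\mathcal K$. The functions $w_e,z_e$ are now bounded, $u^{q-1}$ is integrable since $u_r(R)<0$, and \eqref{super} and \eqref{chain} remain valid. The potential $G_e(pv^{p-1}z_e)$ vanishes on $\partial\Omega_e$, while $w_e>0$ on $\partial B_R\cap\{x\cdot e>0\}$. So the first inequality in \eqref{super} is strict in $\Omega_e$, and the last inequality in \eqref{chain} is strict unless $w^o=0$. Hence $w$ and $z$ are radial, and they vanish by Theorem \ref{radnd}.\qed

\section{Shifted problems}

It remains to prove Theorem \ref{radun}. We use the sliding method \cite{BN}, applied to logarithmic derivatives in the variable $t$. Let $(u,v)$ and $(\bar u,\bar v)$ be radial solutions; a bar marks the objects attached to the second one. For $\tau>0$ and a function $W$ on $J$, put $W^\tau(t)=W(t+\tau)$ on $J_\tau=(-\infty,b-\tau)$. If $b<\infty$, we extend $U^\tau$, $V^\tau$ and $h_i^\tau$ by zero to $J$. Let
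\[
\mathcal T=\{\tau>0: X^\tau\ge\bar X\text{ in }J_\tau\}=\{\tau>0:U^\tau/\bar U\text{ is nonincreasing}\}.
\]
This set is closed in $(0,\infty)$. We will show that it is also nonempty and open.

\begin{lem}\label{shift}
Let $\hat U=\G h_1^\tau$ and $\hat V=\G h_2^\tau$. Then $U^\tau/\hat U$ and $V^\tau/\hat V$ are nonincreasing. If $\tau\in\mathcal T$, then $\theta=h_1^\tau/\bar h_1$ is nonincreasing in $J$ and strictly decreasing in $J_\tau$.
\end{lem}

\begin{proof}
In case (I), $\G$ commutes with shifts, so $\hat U=U^\tau$ and $\hat V=V^\tau$. In case (II) let
\[
D=Q^\tau-Q=r^2\int_0^\tau e^{2y}\eta(e^yr)\,dy .
\]
Then $\mathcal LU^\tau=h_1^\tau-DU^\tau$, with the additional term $-|U'(b)|\delta_{b-\tau}$ if $b<\infty$, and likewise for $V^\tau$. By \eqref{rep}, in $J_\tau$ we have
\[
\hat U-U^\tau=\G(DU^\tau)+d_1\varphi,\qquad \hat V-V^\tau=\G(DV^\tau)+d_2\varphi,
\]
where $d_1,d_2\ge0$ come from the point masses. By Lemmas \ref{coef} and \ref{ratio}, $DU^\tau/h_2^\tau$ and $DV^\tau/h_2^\tau$ are nondecreasing in $J_\tau$. Lemma \ref{tp} with $h=h_2^\tau$ shows that $(\hat V-V^\tau)/\hat V$ and $(\hat U-U^\tau)/\hat V$ are nonnegative and nondecreasing there. So $V^\tau/\hat V$ is nonincreasing, and
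\[
\frac{\hat U}{U^\tau}-1=\frac{\hat U-U^\tau}{\hat V}\cdot\frac{\hat V}{V^\tau}\cdot\frac{V^\tau}{U^\tau}
\]
is nondecreasing in $J_\tau$.

Now let $\tau\in\mathcal T$. By Lemma \ref{coef}, $h_2^\tau/\bar h_2=(k_q^\tau/k_q)(U^\tau/\bar U)^q$ is nonincreasing. By Lemma \ref{tp} so is $\hat V/\bar V$, and hence so is $V^\tau/\bar V$. Finally $\theta=(k_p^\tau/k_p)(V^\tau/\bar V)^p$, and $k_p^\tau/k_p$ is strictly decreasing.
\end{proof}

\begin{prop}\label{openI}
In case {\rm(I)} the set $\mathcal T$ is nonempty and open.
\end{prop}

\begin{proof}
Here $\varphi=e^{t/2}$, $\psi=e^{-t/2}$ and $a=\Psi\sinh^{N-1}r$. Let
\[
A=\int_{-\infty}^t\varphi h_1=\int_0^rv^p\sinh^{N-1},\qquad B=\int_t^\infty\psi h_1=\int_r^Rav^p,\qquad \ell=\log\frac{\psi A}{\varphi B}.
\]
Both $A$ and $B$ are bounded. Since $X=\frac12\tanh\frac\ell2$, we have $\tau\in\mathcal T$ if and only if $\ell^\tau\ge\bar\ell$. By Lemma \ref{decay}, or by the boundary behaviour if $R<\infty$, $v/\bar v$ lies between two positive constants. So $\ell-\bar\ell$ is bounded. Next,
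\[
\ell'=-1+\frac{av^p\sinh^{N-1}r}A+\frac{a^2v^p}B .
\]
As $t\to-\infty$ this tends to $\frac2{N-2}$, which is read as $+\infty$ if $N=2$. As $t\to\infty$ it tends to $p+1$ if $R<\infty$. If $R=\infty$, then $a\to\frac1{N-1}$, and Lemma \ref{decay} gives the limit $p\min(q,1)-1>0$. Hence $\ell^\tau-\ell\ge c\tau-C$ with $c>0$, and all large $\tau$ belong to $\mathcal T$.

Let $\tau\in\mathcal T$. Then $\ell^\tau-\bar\ell=\log(\theta_-/\theta_+)$, where $\theta_-(t)$ is the mean of $\theta$ over $(-\infty,t)$ for the finite measure $\varphi\bar h_1dt$, and $\theta_+(t)$ is its mean over $(t,\infty)$ for the finite measure $\psi\bar h_1dt$. By Lemma \ref{shift}, $\theta_+\le\theta\le\theta_-$, and more precisely
\begin{align*}
\frac{\theta_+(t)}{\theta(t)}&\le1-\frac{\bar B(1)}{\bar B(-\infty)}\Big(1-\frac{\theta(1)}{\theta(0)}\Big)&&\text{for }t\le0,\\
\frac{\theta_-(t)}{\theta(t)}&\ge1+\frac{\bar A(-1)}{\bar A(\infty)}\Big(\frac{\theta(-1)}{\theta(0)}-1\Big)&&\text{for }t\ge0 .
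\end{align*}
Thus $\inf(\ell^\tau-\bar\ell)>0$. If $N\ge3$, then $\ell$ is Lipschitz, so $\tau$ is interior to $\mathcal T$. If $N=2$, then $\ell'\to+\infty$ at $-\infty$, so there is $t_0$ such that $\ell^{\tau'}\ge\bar\ell$ on $(-\infty,t_0]$ for all $\tau'\in[\tau/2,2\tau]$. As $\ell$ is Lipschitz on $[t_0,\infty)$, the conclusion is the same.
\end{proof}

\begin{prop}\label{openII}
In case {\rm(II)} the set $\mathcal T$ is nonempty and open.
\end{prop}

\begin{proof}
We first note that if $F$ is nondecreasing and nonconstant, and $M_1|F|$ is finite, then
\begin{equation}\label{strict}
(M_1F)'>0\ \text{ in }J,\qquad (M_1F)'\ge cr^2\ \text{ for small }r,
\end{equation}
with $c>0$. Indeed, choose $t_0<t_1$ with $F(t_0)<F(t_1)$, and keep only $y_1<t_0$ and $y_2>t_1$ in \eqref{der}. The second bound follows because $\int_{-\infty}^t\varphi h_1\sim r^N$ and $U^2\sim r^{N-2}$ as $r\to0$.

We have $X'=X^2-Q+h_1/U\ge-Q$, so $\int_J\pi_1X'_-<\infty$. By \eqref{XY} and Proposition \ref{mp}, $X$ and $Y$ are nondecreasing. Then \eqref{XY} gives $X'\ge-(M_1\kappa_p)'$. Consider
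\[
P(r)=X+\tfrac{N-2}2=\rho(1-r\coth r)-ru_r/u .
\]
As $u$ is $C^2$, $P(r)/r^2$ has a finite limit $P_0$ at $r=0$. By \eqref{strict}, $P>0$ and $P_0>0$. If $R=\infty$, then $P(r)/r\to\mu$ as $r\to\infty$, by Lemma \ref{decay}. If $R<\infty$, then $P(r)\to\infty$ as $r\to R$. The same holds for $\bar P$.

For $\sigma=e^\tau>1$ put
\[
H(\sigma,r)=\frac{\bar P(r/\sigma)}{P(r)},\qquad 0<r<R,
\]
so that $\tau\in\mathcal T$ if and only if $H(\sigma,\cdot)\le1$. The function $H$ extends continuously to $(1,\infty)\times[0,R]$, with $H(\sigma,0)=\bar P_0/(\sigma^2P_0)$, and with $H(\sigma,R)=1/\sigma$ if $R=\infty$ and $H(\sigma,R)=0$ otherwise. The behaviour of $P$ and $\bar P$ at the ends also gives $H\le C/\sigma$ for $\sigma\ge2$. So $\mathcal T$ is nonempty.

Let $\tau\in\mathcal T$. We have $U^\tau/\bar U=(U^\tau/\hat U)\,\bar M_1\theta$, so Lemma \ref{shift} gives
\[
P(\sigma r)-\bar P(r)=X^\tau-\bar X\ge-\frac{(\bar M_1\theta)'}{\bar M_1\theta}\qquad\text{in }J_\tau .
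\]
The function $\theta$ is nonincreasing and has a finite limit as $r\to0$, so it is bounded. By \eqref{strict}, the right hand side is positive, and it is at least $cr^2$ for small $r$. Hence $H(\sigma,\cdot)<1$ on the whole compact interval $[0,R]$, and this persists for nearby $\sigma$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{radun}.} By Propositions \ref{openI} and \ref{openII}, $\mathcal T=(0,\infty)$. Letting $\tau\to0$ gives $X\ge\bar X$, and exchanging the two solutions gives $X=\bar X$. So $u=c\bar u$ for some $c>0$. By \eqref{int}, $v=c^q\bar v$ and $u=c^{pq}\bar u$. Since $pq>1$, we conclude that $c=1$.\qed

\end{document}
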